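\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\rcp}{rcp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\dist}{dist}
\newcommand{\hT}{\mathrm{ht}}

\begin{document}

\title[Entropy of inner automorphisms of type I algebras]{On the Voiculescu--Brown entropy of inner automorphisms: counterexamples to Brown's type I conjecture, and its correct form}
\author{Claude}
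\date{Autonomous unpublished manuscript}

\begin{abstract}
The Voiculescu--Brown entropy of an automorphism of a $C^*$-algebra is the upper exponential growth rate of the matrix sizes needed to approximate orbit segments. In 2000 N.~P.~Brown conjectured that a separable unital $C^*$-algebra is of type~I exactly when all its inner automorphisms have entropy zero. The analogous statements for two other entropies are theorems. We show that the conjecture is false. On an extension of $\bC^2$ by the compact operators, inner automorphisms realize every possible pair of lower and upper growth rates. We also determine all unital $C^*$-algebras whose inner automorphisms have entropy zero, and show that every other unital $C^*$-algebra has inner automorphisms with arbitrarily fast growth.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Terminology, background, and main result}\label{subsec:term}

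Noncommutative topological entropy was defined by Voiculescu~\cite{Voi} for nuclear $C^*$-algebras and extended to exact ones by Brown~\cite{Br99}. For the automorphism of $C(X)$ induced by a homeomorphism of a compact metric space, it is the usual topological entropy.

Let $A \subset \cB(H)$ be a $C^*$-algebra with an automorphism~$\alpha$. Let $\Omega \subset A$ be finite and let $\delta > 0$.

\begin{itemize}
\item The \emph{rank} of a finite-dimensional $C^*$-algebra $\bigoplus_l M_{r_l}$ is $\sum_l r_l$.
\item We write \emph{cpc} for ``completely positive and contractive'' and \emph{ucp} for ``unital and completely positive.''
\item $\rcp(\Omega, \delta)$ is the least rank of a finite-dimensional $C^*$-algebra~$B$ that admits cpc maps $\varphi: A \to B$ and $\psi: B \to \cB(H)$ with $\|\psi\varphi(x) - x\| < \delta$ for all $x \in \Omega$. It is $\infty$ if there is no such~$B$.
\item For an integer $T \geq 1$, let $r_T(\alpha, \Omega, \delta) = \rcp\big(\bigcup_{0 \leq t < T} \alpha^t(\Omega), \delta\big)$.
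\end{itemize}

The \emph{Voiculescu--Brown entropy} and its lower version are
\begin{equation*}
\hT(\alpha) = \sup_{\Omega, \delta} \limsup_{T \to \infty} \frac{\ln r_T(\alpha, \Omega, \delta)}{T}, \qquad
\hT^-(\alpha) = \sup_{\Omega, \delta} \liminf_{T \to \infty} \frac{\ln r_T(\alpha, \Omega, \delta)}{T}.
\end{equation*}

Our other conventions are as follows.
\begin{itemize}
\item $\Ad u$ is the map $x \mapsto uxu^*$. It is \emph{inner} if $u$ is a unitary in~$A$.
\item A \emph{symmetry} is a self-adjoint unitary, and $\cK$ denotes the compact operators.
\item $\Tr$ is the unnormalized trace, and $\|\cdot\|_1, \|\cdot\|_2, \|\cdot\|_4$ are its Schatten norms.
\end{itemize}

We record two standard consequences of Arveson's extension theorem. The first comes from extending the isomorphism between two faithful images of~$A$, and the second from extending the identity map of~$B$ to~$A$.

\begin{lemma}\label{lem:basic}
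(i) $\rcp(\Omega, \delta)$ does not depend on the faithful representation of~$A$.

\noindent
(ii) If each $x \in \Omega$ is at distance less than $\delta/2$ from a finite-dimensional $C^*$-subalgebra $B \subset A$, then $\rcp(\Omega, \delta) \leq \rank B$.
\end{lemma}

Neshveyev and St{\o}rmer~\cite[Cor.~7]{NS} showed that an inner automorphism of a type~I $C^*$-algebra has zero Connes--Narnhofer--Thirring (CNT) entropy for every invariant state. Brown~\cite{Br04} proved that this property characterizes type~I among separable unital $C^*$-algebras. He also showed that a unital algebra that is not of type~I has an inner automorphism with $\hT = \infty$. He conjectured that $\hT$ characterizes type~I as well, which amounts to a positive answer to the following question.

\begin{question}[Brown]\label{q:Brown}
Does every inner automorphism of a separable unital type~I $C^*$-algebra have zero Voiculescu--Brown entropy?
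\end{question}

The closest result known to us is due to Kerr and Li~\cite{KL}. They proved the conjecture with $\hT$ replaced by their contractive approximation (CA) entropy, a Banach space analogue, and described the original version as apparently out of reach. Our main result answers Question~\ref{q:Brown} in the negative. It also shows that the limit superior in the definition of~$\hT$ cannot be replaced by a limit inferior.

\begin{theorem}\label{thm:main}
Let $p$ be a projection of infinite rank and corank on a separable Hilbert space, and consider the type~I algebra
\begin{equation*}
E = \cK + \bC p + \bC 1.
\end{equation*}
For all $0 \leq h^- \leq h^+ \leq \infty$ there is a unitary $u \in E$ such that:

\smallskip\noindent
(i) $u - 1$ is compact.

\smallskip\noindent
(ii) $\hT^-(\Ad u) = h^-$ and $\hT(\Ad u) = h^+$.
\end{theorem}

\subsection{Further results and open problems}\label{subsec:related}

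Theorem~\ref{thm:main} leaves us with the problem of finding the class of algebras that zero inner entropy does describe. It is given by the following ``scalar plus finite rank'' property of a unital $C^*$-algebra~$A$.

\begin{itemize}
\item[(SF)] For every $x \in A$ and $\eps > 0$ there is $R \in \bN$ with the following property. For every irreducible representation $\rho$ of $A$ there are $\lambda \in \bC$ and an operator~$y$ of rank at most~$R$ such that $\|\rho(x) - \lambda 1 - y\| \leq \eps$.
\end{itemize}

\begin{theorem}\label{thm:char}
For a unital $C^*$-algebra $A$ the following are equivalent:

\smallskip\noindent
(i) $\hT(\Ad u) = 0$ for every unitary $u \in A$.

\smallskip\noindent
(ii) $\hT^-(\Ad u) < \infty$ for every unitary $u \in A$.

\smallskip\noindent
(iii) $A$ has property (SF).
\end{theorem}

Unital subhomogeneous algebras have (SF), and so does the unitization of $C_0(X) \otimes \cK$. The Toeplitz algebra does not. Property (SF) can fail even when all irreducible representations are finite-dimensional. An example is the subalgebra of $\prod_n M_{2n}$ generated by $\bigoplus_n M_{2n}$, the unit, and a projection whose $n$-th coordinate has rank~$n$.

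When (SF) fails, there is no bound at all on the growth of the ranks.

\begin{theorem}\label{thm:fast}
There is an absolute constant $\delta^* > 0$ such that every unital $C^*$-algebra~$A$ without (SF) contains a self-adjoint contraction~$a$ with the following property. For every $f: \bN \to \bN$ and $\eta > 0$ there is a unitary $u \in A$ with $\|u - 1\| < \eta$ and
\begin{equation*}
r_T(\Ad u, \{a\}, \delta^*) \geq f(T) \quad \text{for all sufficiently large } T.
\end{equation*}
\end{theorem}

Brown~\cite{Br04} suggested two routes to his conjecture. One was to control entropy in extensions, and the other was to prove a variational principle for type~I algebras. Parts (i) and~(ii) of the next result rule out both. Part~(iii) answers the question of Kerr and Li~\cite[Section~4]{KL} whether positive Voiculescu--Brown entropy of a $*$-automorphism forces positive CA entropy.

\begin{corollary}\label{cor:main}
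For each $0 < h \leq \infty$ there is an inner automorphism $\alpha$ of~$E$ with $\hT(\alpha) = h$ such that:

\smallskip\noindent
(i) The automorphisms induced on $\cK$ and on $E/\cK$ both have $\hT = 0$.

\smallskip\noindent
(ii) The CNT entropy of $\alpha$ is zero for every invariant state.

\smallskip\noindent
(iii) The CA entropy of $\alpha$ is zero, and so is the topological entropy of the induced homeomorphism of the unit ball of~$E^*$.
\end{corollary}

The plan of our constructions comes from Just and Xin~\cite{JX}. They showed that the growth rates of classical separation and spanning numbers need not converge at a fixed resolution. Their building blocks are periodic systems in which a clock reveals the colors of a random coloring one after another. A first moment argument makes short time windows, which see only two colors, much simpler than a full period. Blocks with longer and longer periods are then combined into one system.

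We replace the colors by three symmetries, one of them random. Short windows see at most two of them in the same place, while a long window sees all three. In~\cite{JX} the failure of subadditivity cannot affect the entropy, because separation numbers are squeezed between submultiplicative covering numbers. The numbers $r_T$ obey no such constraint, and the failure of subadditivity itself produces entropy.

The matrix input is of a known kind. Hastings~\cite{Has} proved that random unitaries form quantum expanders, and Pisier~\cite{Pis} used quantum expanders to bound from below the sizes of matrix models of operator spaces. Propositions~\ref{prop:three} and~\ref{prop:random} are variants of their results, proved here in the form we need. They take the place of the lower bounds based on copies of~$\ell_1$ in~\cite{Kerr, KL}, which cannot detect entropy in~$E$.

Two problems remain open.

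\begin{question}
If a unital type~I algebra fails (SF), is every number in $[0, \infty]$ the entropy of one of its inner automorphisms?
\end{question}

\begin{question}
Which nonunital $C^*$-algebras satisfy $\hT(\Ad u) = 0$ for all unitaries $u$ in the multiplier algebra?
\end{question}

\subsection{Organization of the paper}

Section~\ref{sec:cor} derives Corollary~\ref{cor:main}. Section~\ref{sec:warm} treats finite-dimensional systems and contains the probabilistic argument. The construction for Theorem~\ref{thm:main} is outlined in Section~\ref{sec:outline} and carried out in Sections~\ref{sec:param}--\ref{sec:main}. Theorems~\ref{thm:fast} and~\ref{thm:char} are proved in Sections~\ref{sec:fast} and~\ref{sec:char}, which do not depend on Sections~\ref{sec:outline}--\ref{sec:main}. An appendix lists where the named properties are defined.

\section{Proof of Corollary~\ref{cor:main}}\label{sec:cor}

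Take $u$ from Theorem~\ref{thm:main} with $h^+ = h$, and let $\alpha = \Ad u$.

(i) Since $u - 1$ is compact and normal, there are finite rank projections $F_j$ that commute with~$u$ and increase to~$1$. The algebras $F_j \cK F_j$ are finite-dimensional and invariant, and their union is dense in~$\cK$. By Lemma~\ref{lem:basic}(ii), $r_T(\alpha|_{\cK}, \Omega, \delta)$ is bounded in~$T$. On $E/\cK \cong \bC^2$ all ranks are at most~$2$.

(ii) This is the theorem of Neshveyev and St{\o}rmer quoted above.

(iii) The ideal $\cK$ has separable dual and codimension~$2$, so $E^*$ is separable. By \cite[Theorem~3.5 and its corollaries]{KL}, an isometric automorphism of a Banach space with separable dual has zero CA entropy and acts with zero topological entropy on the dual unit ball. $\Box$

\section{Warm-up: Failure of subadditivity for $\ln r_T$}\label{sec:warm}

For the rest of the paper we fix
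\begin{equation*}
d = 6000, \qquad \gamma = \frac{1}{80d}, \qquad \delta^* = \frac{\gamma^2}{2}, \qquad G_k = \bC^d \otimes \bC^k.
\end{equation*}
In this section $k$ is a positive multiple of~$16$.

\begin{lemma}\label{lem:warm}
The algebra $\cB(G_k \oplus G_k \oplus G_k)$ contains a symmetry $g$ and a unitary~$v$ with $v^3 = 1$ such that the numbers $r_T = r_T(\Ad v, \{g\}, \delta^*)$ satisfy
\begin{equation*}
r_1 \leq 2 \qquad \text{and} \qquad r_3 > k/16.
\end{equation*}
In particular, $\ln r_T$ is not subadditive if $k \geq 128$.
\end{lemma}

The lemma, like all later lower bounds, rests on the following fact.

\begin{proposition}\label{prop:three}
There are symmetries $g_1, g_2, g_3$ on $G_k$ such that:
\begin{itemize}
\item[(G1)] $g_1, g_2 \in M_d \otimes 1$ and $\Tr g_3 = 0$.
\item[(G2)] If $A$ is a unital $C^*$-algebra, $\Theta: A \to \cB(G_k)$ is ucp, and $x_1, x_2, x_3 \in A$ are contractions with $\Theta(x_j) = g_j$, then $\rcp(\{x_1, x_2, x_3\}, \delta^*) > k/16$.
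\end{itemize}
\end{proposition}

\noindent
\textbf{Proof of Lemma~\ref{lem:warm}:} Let $g = g_1 \oplus g_2 \oplus g_3$, and let $v$ permute the three summands cyclically, in such a way that
\begin{equation}\label{eqn:cycle}
\text{the first diagonal block of } v^j g v^{-j} \text{ is } g_{j+1} \qquad (j = 0, 1, 2).
\end{equation}
Since $g$ lies in a subalgebra of rank~$2$, we have $r_1 \leq 2$. The bound on $r_3$ is (G2), applied to the compression to the first summand. For $k \geq 128$ we get $r_3 > r_1^3$. $\Box$

\medskip

To prove Proposition~\ref{prop:three} we first find $d$ symmetries that leave no small subspace nearly invariant.

\begin{proposition}\label{prop:random}
There are symmetries $s_0, \dots, s_{d-1} \in M_k$ of trace zero such that:
\begin{itemize}
\item[(Ex)] Every projection $P \in M_k$ of rank at most $k/16$ satisfies
\begin{equation*}
\frac{1}{d} \sum_{i} \Tr(P s_i P s_i) \leq \frac{1}{2} \Tr P.
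\end{equation*}
\end{itemize}
\end{proposition}

\noindent
\textbf{Proof:} We use the concentration inequality of Meckes and Meckes \cite[Appendix]{MM}. It says that if a real function $F$ on $U(k)^d$ is $L$-Lipschitz for the $\ell_2$-sum of the Hilbert--Schmidt metrics, then under Haar measure
\begin{equation}\label{eqn:conc}
\mathbb{P}(F \geq \mathbb{E} F + t) \leq e^{-kt^2/(12L^2)} \qquad (t > 0).
\end{equation}

Fix a symmetry $s$ of trace zero and let $s_i = w_i s w_i^*$, where the $w_i$ are independent Haar unitaries. For $1 \leq m \leq k/16$ and an isometry $V: \bC^m \to \bC^k$, put $P = VV^*$ and
\begin{equation*}
F_V = \Big(\sum_i \|V^* s_i V\|_2^2\Big)^{1/2} = \Big(\sum_i \Tr(P s_i P s_i)\Big)^{1/2}.
\end{equation*}
This is a $2$-Lipschitz function of $(w_i)$.

The operator $\mathbb{E}(s_i \otimes s_i)$ commutes with $w \otimes w$ for every unitary~$w$. It is therefore a linear combination of~$1$ and the flip~$\Sigma$. From $\Tr(s_i \otimes s_i) = 0$ and $\Tr(\Sigma(s_i \otimes s_i)) = k$ we find that it equals $(k\Sigma - 1)/(k^2-1)$. Hence
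\begin{equation*}
\mathbb{E} \Tr(P s_i P s_i) = \Tr\big(\Sigma (P \otimes P)\, \mathbb{E}(s_i \otimes s_i)\big) = \frac{km^2 - m}{k^2 - 1} \leq \frac{m^2}{k} \leq \frac{m}{16}.
\end{equation*}
So $\mathbb{E} F_V \leq \frac14 \sqrt{dm}$. Call $V$ \emph{bad} if $F_V \geq \frac12 \sqrt{dm}$. By~\eqref{eqn:conc}, a fixed $V$ is bad with probability at most $e^{-kdm/768}$.

The isometries $\bC^m \to \bC^k$ lie in a Euclidean ball of radius $\sqrt{m}$ and real dimension~$2km$. By comparison of volumes, they contain a $\frac{\sqrt{m}}{10}$-net for $\|\cdot\|_2$ with at most $21^{2km}$ elements. Fix such a net for each~$m$. Since $d/768 > 2 \ln 21 + 1$, the expected number of bad elements in all the nets together is at most $\sum_{m \geq 1} e^{-km} < 1$. We can thus choose the $s_i$ so that there are none.

Finally, $|F_V - F_{V'}| \leq 2\sqrt{d}\, \|V - V'\|_2$. So every $V$ satisfies $F_V \leq (\frac12 + \frac15)\sqrt{dm}$, and (Ex) follows by squaring. $\Box$

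\begin{lemma}\label{lem:tracenorm}
Assume (Ex). If $Y: \bC^k \to \bC^r$ has rank at most $k/16$, then
\begin{equation*}
\frac1d \sum_i \|Y s_i Y^*\|_1 \leq 0.94\, \|Y\|_2^2.
\end{equation*}
\end{lemma}

\noindent
\textbf{Proof:} We may assume $\|Y\|_2 = 1$. Let $X = (Y^*Y)^{1/2}$ have orthonormal eigenbasis $(\xi_a)$ and eigenvalues $x_a \geq 0$. The matrix $w_{ab} = \frac1d \sum_i |\langle s_i \xi_b, \xi_a \rangle|^2$ is symmetric and doubly stochastic. Put
\begin{equation*}
\theta = \frac1d \sum_i \Tr(X s_i X s_i) = \sum_{a,b} w_{ab} x_a x_b.
\end{equation*}

We bound $\theta$ by the usual argument for Cheeger's inequality. For $\lambda > 0$ the set $S_\lambda = \{a: x_a^2 > \lambda\}$ has at most $k/16$ elements. Applying (Ex) to the projection onto the span of $\{\xi_a : a \in S_\lambda\}$ gives $\sum_{a \in S_\lambda,\, b \notin S_\lambda} w_{ab} \geq |S_\lambda|/2$. Integrating and using the Cauchy--Schwarz inequality, we obtain
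\begin{equation*}
1 = \int_0^\infty |S_\lambda| \, d\lambda \leq \sum_{a,b} w_{ab} |x_a^2 - x_b^2| \leq \sqrt{2 - 2\theta}\, \sqrt{2 + 2\theta}.
\end{equation*}
Thus $\theta^2 \leq 3/4$. The polar decomposition of $Y$ and H\"older's inequality give
\begin{equation*}
\|Y s_i Y^*\|_1 \leq \|X s_i X\|_1 \leq \|X^{1/2}\|_4^2\, \|X^{1/2} s_i X^{1/2}\|_2 = \Tr(X s_i X s_i)^{1/2}.
\end{equation*}
By concavity, the average over $i$ is at most $\theta^{1/2} \leq (3/4)^{1/4} < 0.94$. $\Box$

\medskip

\noindent
\textbf{Proof of Proposition~\ref{prop:three}:} Index the standard basis of $\bC^d$ by $\bZ/d\bZ$. Let $g_1, g_2 \in M_d \otimes 1$ be given by the reflections $z \mapsto -z$ and $z \mapsto -1-z$, and let $g_3 = s_0 \oplus \dots \oplus s_{d-1}$ with the $s_i$ from Proposition~\ref{prop:random}. Then (G1) holds. The product $g_2g_1$ is the shift $z \mapsto z-1$. Hence for $0 \leq i < d$ the word
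\begin{equation}\label{eqn:word}
(g_2 g_1)^i \, g_3 \, (g_1 g_2)^i
\end{equation}
has $s_i$ as its $0$-th diagonal block. Its length is less than $4d$.

Suppose that (G2) fails, as witnessed by $B, \varphi, \psi$ with $\rank B \leq k/16$. By Lemma~\ref{lem:basic}(i) we may assume that $A$ contains the unit of $\cB(H)$. Extend $\Theta$ to a ucp map on $\cB(H)$, and put $\Psi = \Theta \psi$ and $b_j = \varphi(x_j)$. The $b_j$ are contractions with $\|\Psi(b_j) - g_j\| < \delta^*$.

Write $\Psi = V^* \sigma(\cdot) V$, where $\sigma$ is a representation of $B$ and $\|V\| \leq 1$. Then
\begin{equation*}
(\sigma(b_j)V - Vg_j)^*(\sigma(b_j)V - Vg_j) \leq 2 - \Psi(b_j)^* g_j - g_j \Psi(b_j) \leq 2\delta^*,
\end{equation*}
so $\|\sigma(b_j) V - V g_j\| \leq \gamma$. Moving $V$ to the left past one letter at a time gives
\begin{equation*}
\|\Psi(b_{j_1} \cdots b_{j_l}) - g_{j_1} \cdots g_{j_l}\| \leq (l-1)\gamma + \delta^* \leq l \gamma.
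\end{equation*}
Apply this to the words~\eqref{eqn:word} and compress to the $0$-th block. We get a cpc map $\Psi_0: B \to M_k$ and contractions $c_i \in B$ with $\|\Psi_0(c_i) - s_i\| \leq 4d\gamma = 0.05$.

Take a Kraus decomposition $\Psi_0(b) = \sum_\mu Y_\mu^* \sigma_\mu(b) Y_\mu$, where each $\sigma_\mu$ is an irreducible representation of~$B$. Each $Y_\mu$ has rank at most $\rank B \leq k/16$, and $\sum_\mu \|Y_\mu\|_2^2 = \Tr \Psi_0(1) \leq k$. By Lemma~\ref{lem:tracenorm},
\begin{equation*}
0.95\, k \leq \frac1d \sum_i \operatorname{Re} \Tr(\Psi_0(c_i) s_i) \leq \sum_\mu \frac1d \sum_i \|Y_\mu s_i Y_\mu^*\|_1 \leq 0.94\, k.
\end{equation*}
This is a contradiction. $\Box$

\section{Outline of the construction for Theorem~\ref{thm:main}}\label{sec:outline}

\begin{itemize}
\item In Section~\ref{sec:param} we choose matrix sizes $k(n)$ so that $n^{-2} \ln k(n)$ has lower limit $h^-$ and upper limit~$h^+$.
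\item In Section~\ref{sec:construct} we build the $n$-th block on a circle with $2n$ sites. The symmetries $g_1, g_2$ sit at adjacent sites, and $g_3$ sits on the opposite side. The circle turns by one site every $n$ time units. The speeds tend to zero, which makes $u-1$ compact.
\item In Subsection~\ref{subsec:lower} we observe that all three symmetries have visited a common site by time~$n^2$. From then on the rank exceeds $k(n)/16$.
\item In Subsection~\ref{subsec:upper} we show that until shortly before time $n^2$ the block costs only a rank of order~$n$, however large $k(n)$ is.
\item In Section~\ref{sec:main} we compare the two bounds.
\end{itemize}

\section{Choosing the parameters $k(n)$}\label{sec:param}

\begin{proposition}\label{prop:param}
Given $0 \leq h^- \leq h^+ \leq \infty$, there is a sequence $(k(n))_{n \geq 2}$ such that:
\begin{itemize}
\item[(Pk1)] Each $k(n)$ is a positive multiple of $16$, and $k(n) \leq k(n+1)$.
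\item[(Pk2)] $\liminf_{n} n^{-2} \ln k(n) = h^-$ and $\limsup_{n} n^{-2} \ln k(n) = h^+$.
\end{itemize}
\end{proposition}

\noindent
\textbf{Proof:} We take $k(n) = 16 \lceil e^{\ell(n)} \rceil$ for a nondecreasing function $\ell \geq 0$. If $h^- = \infty$, let $\ell(n) = n^3$. Otherwise put $n_1 = 2$, $n_{i+1} = i n_i + 1$, $h_i = \min\{h^+, i\}$, and
\begin{equation*}
\ell(n) = \max\{h^- n^2, \ h_i n_i^2\} \qquad \text{for } n_i \leq n < n_{i+1}.
\end{equation*}
The ratio $\ell(n)/n^2$ always lies in $[h^-, h^+]$. It is at least $h_i$ for $n = n_i$, and at most $\max\{h^-, 1/i\}$ for $n = i n_i$. This gives (Pk2). $\Box$

\section{Construction of $p$ and $u$}\label{sec:construct}

Fix a sequence as in Proposition~\ref{prop:param}, and let $n \geq 2$. Let $(e_z)$ be the standard basis of $\ell_2(\bZ/2n\bZ)$, and let $Se_z = e_{z+1}$. The vectors $\chi_m = \sum_z e^{-\pi i mz/n} e_z$, $0 \leq m < 2n$, are orthogonal eigenvectors of~$S$. We define real powers of $S$ by $S^\theta \chi_m = e^{\pi i m \theta/n} \chi_m$. These powers move basis vectors without spreading them much.

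\begin{proposition}\label{prop:local}
Let $W \geq 2$ and $y$ be integers, and let $\theta$ be real. Then $S^\theta e_y$ is within $W^{-1/2}$ of the span of $\{e_z: z \in \bZ, \ |z - y - \theta| < W\}$.
\end{proposition}

\noindent
\textbf{Proof:} With $x = y + \theta - z \notin 2n\bZ$ we have
\begin{equation*}
|\langle S^\theta e_y, e_z \rangle| = \frac{1}{2n} \Big| \sum_{m=0}^{2n-1} e^{\pi i m x/n} \Big| \leq \frac{1}{2n\, |\sin (\pi x/2n)|} \leq \frac{1}{2 \dist(x, 2n\bZ)}.
\end{equation*}
So the squared moduli of the coefficients with $\dist(x, 2n\bZ) \geq W$ add up to at most $2\sum_{j \geq W} (2j)^{-2} \leq 1/W$. $\Box$

\medskip

Take $g_1, g_2, g_3$ from Proposition~\ref{prop:three} for $k = k(n)$, and let $q_j = (1 - g_j)/2$. For a vector $\xi$, write $[\xi]$ for the operator $\xi\xi^*$. We define:
\begin{itemize}
\item $H_n = \ell_2(\bZ/2n\bZ) \otimes G_{k(n)}$ and $H = \bigoplus_{n \geq 2} H_n$.
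\item $p_n = [e_0] \otimes q_1 + [e_1] \otimes q_2 + [e_n] \otimes q_3$ and $p = \bigoplus_{n} p_n$.
\item $u_n = S^{1/n} \otimes 1$, $\ u = \bigoplus_n u_n$, and $\alpha = \Ad u$.
\end{itemize}

By (G1), each $p_n$ is a projection other than $0$ and~$1$. So $p$ has infinite rank and corank. Any two such projections are unitarily equivalent, and we may use this one to define~$E$. Moreover,
\begin{equation}\label{eqn:slow}
\|u_n - 1\| \leq 2\pi/n.
\end{equation}
Hence $u - 1$ is compact and $u \in E$, which proves Theorem~\ref{thm:main}(i). The $n$-th block of $\alpha^t(p)$ is
\begin{equation}\label{eqn:orbit}
\alpha^t(p)_n = [S^{t/n} e_0] \otimes q_1 + [S^{t/n} e_1] \otimes q_2 + [S^{t/n} e_n] \otimes q_3.
\end{equation}

\section{Bounds on the ranks}

\subsection{Lower bounds on $r_T$}\label{subsec:lower}

\begin{lemma}\label{lem:lower}
Let $a = 1 - 2p$. If $n \geq 2$ and $T > n^2$, then $r_T(\alpha, \{a\}, \delta^*) > k(n)/16$.
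\end{lemma}

\noindent
\textbf{Proof:} Let $\Theta$ be the compression to $e_n \otimes G_{k(n)} \subset H_n$. By~\eqref{eqn:orbit},
\begin{equation*}
\Theta(\alpha^{n^2}(a)) = g_1, \qquad \Theta(\alpha^{n(n-1)}(a)) = g_2, \qquad \Theta(a) = g_3.
\end{equation*}
Now apply (G2). $\Box$

\subsection{Upper bounds on $r_T$}\label{subsec:upper}

\begin{lemma}\label{lem:upper}
For every finite $\Omega \subset E$ and $\delta > 0$ there are $c, C \in \bN$ such that
\begin{equation*}
r_T(\alpha, \Omega, \delta) \leq C\, T^2\, k\big(\lceil \sqrt{T} \rceil + c\big) \quad \text{for all sufficiently large } T.
\end{equation*}
\end{lemma}

\noindent
\textbf{Proof:} There is $N_0$ such that each $x \in \Omega$ is within $\delta/4$ of an element $\lambda_x 1 + \mu_x p + y_x$ with $y_x \in \cB(H_2 \oplus \dots \oplus H_{N_0})$. Choose an integer $W \geq 2$ with $6|\mu_x| W^{-1/2} < \delta/4$ for all $x \in \Omega$. Put
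\begin{equation*}
N = \lceil \sqrt{T} \rceil + 2W + 1, \qquad N^+ = 3WT,
\end{equation*}
and let $T$ be so large that $N_0 \leq N \leq N^+$. We approximate the blocks $\alpha^t(p)_n$ for $0 \leq t < T$ and $n > N$.

\medskip\noindent
Case 1: $N < n \leq N^+$.

Split $\bZ/2n\bZ$ into $I = \{-W+1, \dots, n-W\}$ and $I' = \{n-W+1, \dots, 2n-W\}$. We have $0 \leq t/n \leq \sqrt{T} < n - 2W - 1$. By Proposition~\ref{prop:local}, the vectors $S^{t/n}e_0$ and $S^{t/n}e_1$ are within $W^{-1/2}$ of $\ell_2(I)$, and $S^{t/n}e_n$ is within $W^{-1/2}$ of $\ell_2(I')$. Replacing these vectors in~\eqref{eqn:orbit} by their projections onto these subspaces changes each term by at most $2W^{-1/2}$. By (G1), the result lies in
\begin{equation*}
D_n = \big(\cB(\ell_2(I)) \otimes M_d \otimes 1\big) \oplus \big(\cB(\ell_2(I')) \otimes (\bC 1 + \bC q_3)\big).
\end{equation*}
So $\alpha^t(p)_n$ is within $6W^{-1/2}$ of $D_n$, which has rank $(d+2)n$.

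\medskip\noindent
Case 2: $n > N^+$.

By~\eqref{eqn:slow}, $\|\alpha^t(p)_n - p_n\| \leq 4\pi T/n \leq 6W^{-1/2}$.

\medskip

Let $F$ be the projection onto $\bigoplus_{n > N^+} H_n$, and consider the subalgebra
\begin{equation*}
B = \cB(H_2 \oplus \dots \oplus H_N) \oplus \bigoplus_{N < n \leq N^+} D_n \oplus \bC pF \oplus \bC (1-p)F
\end{equation*}
of $E$. It contains $1$ and all $\alpha^t(y_x)$. By the two cases, it also contains an element within $6W^{-1/2}$ of $\alpha^t(p)$ for each $0 \leq t < T$. Thus $\dist(\alpha^t(x), B) < \delta/2$ for these $t$ and all $x \in \Omega$. By Lemma~\ref{lem:basic}(ii) and (Pk1),
\begin{equation*}
r_T(\alpha, \Omega, \delta) \leq 2dN^2 k(N) + (d+2)(N^+)^2 + 2 \leq (3d+4)(3WT)^2 k(N). \qquad \Box
\end{equation*}

\section{Proof of Theorem~\ref{thm:main}(ii)}\label{sec:main}

For a fixed integer $c$, let $n(T) = \lceil \sqrt{T} \rceil + c$. This sequence is nondecreasing, takes all large integer values, and satisfies $n(T)^2/T \to 1$. By (Pk2),
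\begin{equation}\label{eqn:rates}
\liminf_{T \to \infty} \frac{\ln k(n(T))}{T} = h^-, \qquad \limsup_{T \to \infty} \frac{\ln k(n(T))}{T} = h^+.
\end{equation}
For $c = -1$ we have $n(T)^2 < T$. So Lemma~\ref{lem:lower} and~\eqref{eqn:rates} give $\hT^-(\alpha) \geq h^-$ and $\hT(\alpha) \geq h^+$. Lemma~\ref{lem:upper} and~\eqref{eqn:rates} give the reverse inequalities. $\Box$

\section{Proof of Theorem~\ref{thm:fast}}\label{sec:fast}

We will place slowed-down copies of the system from Lemma~\ref{lem:warm} in pairwise orthogonal parts of~$A$. For positive $b \in A$, let $\her(b) = \overline{bAb}$. If $\rho$ is an irreducible representation on $H_\rho$ with $\rho(b) \neq 0$, then $\her(b)$ acts irreducibly on $\overline{\rho(b)H_\rho}$ \cite[Theorem~5.5.2]{Mur}. Kadison's transitivity theorem \cite[Theorem~5.2.2]{Mur} therefore gives:

\begin{itemize}
\item[(KT)] For every self-adjoint operator $Y$ on a finite-dimensional subspace $L$ of $\overline{\rho(b)H_\rho}$ there is a self-adjoint $h \in \her(b)$ with $\rho(h)|_L = Y$ and $\|h\| \leq \|Y\|$.
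\end{itemize}
The norm bound is obtained by truncating $h$ with the functional calculus.

\subsection{Large pairs}\label{subsec:large}

\begin{definition}
A pair $(b_+, b_-)$ of positive elements of $A$ is \emph{large} if there is $\eps > 0$ with the following property. For every $K \in \bN$ there is an irreducible representation~$\rho$ in which both spectral projections $1_{[\eps, \infty)}(\rho(b_\pm))$ have rank at least~$K$.
\end{definition}

\begin{lemma}\label{lem:start}
If (SF) fails, then $A$ contains a self-adjoint contraction $a$ and a large pair $(b_+, b_-)$ with $b_+ b_- = 0$ and $a b_\pm = \pm b_\pm$.
\end{lemma}

\noindent
\textbf{Proof:} Taking real and imaginary parts, we see that (SF) fails for some self-adjoint~$x$ and some $\eps > 0$. Given $K \geq 1$, choose an irreducible $\rho$ with $\|\rho(x) - \lambda 1 - y\| > \eps$ for all $\lambda$ and all $y$ of rank at most~$2K$. In particular, $\dim H_\rho > 2K$.

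Let $j$ be the least integer for which $1_{(-\infty, j\eps]}(\rho(x))$ has rank at least~$K$. Then $1_{[(j+1)\eps, \infty)}(\rho(x))$ also has rank at least~$K$. Otherwise the spectral projection for the complement of $((j-1)\eps, (j+1)\eps)$ would have rank less than $2K$, and $\lambda = j\eps$ would contradict the choice of~$\rho$.

Since $|j| \leq \|x\|/\eps + 1$, one value of $j$ occurs for infinitely many~$K$. For this~$j$, let $b_+$ and $b_-$ be the positive parts of $x - (j + \frac23)\eps$ and $(j + \frac13)\eps - x$. They are orthogonal and form a large pair. Let $a = \phi(x)$, where $\phi$ equals $-1$ up to $(j+\frac13)\eps$, equals $1$ from $(j+\frac23)\eps$ on, and is linear in between. $\Box$

\begin{lemma}\label{lem:split}
Let $(b_+, b_-)$ be large and let $K \in \bN$. There are positive elements $c_\pm, b'_\pm \in \her(b_\pm)$ and an irreducible representation $\rho$ such that:

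\smallskip\noindent
(i) $c_+ b'_+ = c_- b'_- = 0$, and both $\rho(c_+)$ and $\rho(c_-)$ have rank at least $K$.

\smallskip\noindent
(ii) $(b'_+, b'_-)$ is large.
\end{lemma}

\noindent
\textbf{Proof:} Choose $\rho$ so that both $\rho(b_\pm)$ have rank at least~$3K$. By (KT) there are self-adjoint $y_\pm \in \her(b_\pm)$ such that each of $1, 2, 3$ is an eigenvalue of $\rho(y_\pm)$ of multiplicity at least~$K$. For $j = 1, 2, 3$ take continuous functions $\phi_j, \phi_j': \mathbb{R} \to [0,1]$, supported in $(j - \frac12, j + \frac12)$, with $\phi_j'(j) = 1$ and $\phi_j \phi_j' = \phi_j'$. The elements
\begin{equation*}
e_{j,\pm} = \phi_j(y_\pm), \qquad c_{j,\pm} = \phi_j'(y_\pm), \qquad b_{j,\pm} = (1 - e_{j,\pm})\, b_\pm \, (1 - e_{j,\pm})
\end{equation*}
lie in $\her(b_\pm)$. For every $j$, the choice $c_\pm = c_{j,\pm}$, $b'_\pm = b_{j,\pm}$ satisfies~(i). We must find a $j$ that also satisfies~(ii).

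Let $\eps$ witness that $(b_+, b_-)$ is large, and let $M \geq 1$. There are an irreducible $\rho'$ and projections $P_\pm$ of rank $3M$ with $\rho'(b_\pm) \geq \eps P_\pm$. Since $\sum_j e_{j,\pm} \leq 1$, for each sign at most one $j$ has $\Tr(P_\pm \rho'(e_{j,\pm})) > 3M/2$. Choose $j$ so that this happens for neither sign.

Fix a sign, and write $P = P_\pm$ and $Z = 1 - \rho'(e_{j,\pm})$. The positive contraction $PZP$ acts on a space of dimension $3M$ and has trace at least $3M/2$. So at least $M$ of its eigenvalues are $\geq 1/4$. For $\xi$ in the span of the corresponding eigenvectors,
\begin{equation*}
\langle \rho'(b_{j,\pm}) \xi, \xi \rangle \geq \eps \|PZ\xi\|^2 \geq \frac{\eps}{16} \|\xi\|^2.
\end{equation*}
Hence $1_{[\eps/16, \infty)}(\rho'(b_{j,\pm}))$ is injective on that span and has rank at least~$M$. This holds for both signs. Some $j$ is chosen for infinitely many~$M$, and that $j$ satisfies~(ii). $\Box$

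\subsection{Choosing $u$}

Take $a$ and $b_\pm$ from Lemma~\ref{lem:start}, and let $f$ and $\eta$ be given. Fix an integer $n_0 > \pi/\eta$. For $n \geq n_0$ choose a positive multiple $k_n$ of~$16$ with
\begin{equation}\label{eqn:kn}
k_n/16 \geq \max\{f(2n+1), f(2n+2)\}.
\end{equation}

Apply Lemma~\ref{lem:split} for $n = n_0, n_0+1, \dots$, with $K = 3dk_n$, each time to the large pair left by the previous step. This yields positive $c_{n,\pm} \in \her(b_\pm)$ and irreducible representations $\rho_n$ with $\rank \rho_n(c_{n,\pm}) \geq 3dk_n$. By Lemma~\ref{lem:split}(i) and $b_+b_- = 0$, all the elements $c_{n, \pm}$ are pairwise orthogonal. Put $c_n = c_{n,+} + c_{n,-}$.

Fix $n$, and let $g, v$ be as in the proof of Lemma~\ref{lem:warm} for $k = k_n$. They act on a space of dimension $3dk_n$. The operator $\rho_n(a)$ equals $\pm 1$ on the range of $\rho_n(c_{n,\pm})$. So there is an isometry $U_n$ from that space into $\overline{\rho_n(c_n) H_{\rho_n}}$ with
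\begin{equation*}
\rho_n(a) U_n = U_n g.
\end{equation*}
Write $v = e^{iY}$ with $Y = Y^*$ and $\|Y\| \leq \pi$. By (KT) there is a self-adjoint $h_n \in \her(c_n)$ with $\rho_n(h_n) U_n = U_n Y/n$ and $\|h_n\| \leq \pi/n$.

The $h_n$ are pairwise orthogonal and tend to~$0$. Thus $h = \sum_n h_n$ converges in norm, and $\|h\| \leq \pi/n_0$. Let $u = e^{ih}$ and $\alpha = \Ad u$. Then $\|u - 1\| < \eta$.

For $m \neq n$ we have $h_m c_n = 0$, and hence $\rho_n(h_m) U_n = 0$. It follows that $\rho_n(h)U_n = U_n Y/n$, and so $\rho_n(u^n) U_n = U_n v$. Therefore
\begin{equation*}
U_n^* \rho_n(\alpha^{jn}(a)) U_n = v^j g v^{-j} \qquad (j = 0, 1, 2).
\end{equation*}
By~\eqref{eqn:cycle} and (G2), $r_T(\alpha, \{a\}, \delta^*) > k_n/16$ whenever $T > 2n$. Together with~\eqref{eqn:kn}, this gives $r_T(\alpha, \{a\}, \delta^*) \geq f(T)$ for all $T > 2n_0$. $\Box$

\section{Proof of Theorem~\ref{thm:char}}\label{sec:char}

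Clearly (i) implies (ii). Theorem~\ref{thm:fast} with $f(T) = 2^{T^2}$ shows that (ii) implies (iii). Now assume (SF), and let $\alpha = \Ad u$ for a unitary $u \in A$. We will model orbit segments in each irreducible representation by small matrices, and then show that few different models are needed.

Fix a set $\Pi$ of irreducible representations whose direct sum is faithful. Fix also $0 < \eps < 1$ and a finite set $\Omega$ of contractions in~$A$. By scaling, it suffices to prove that
\begin{equation}\label{eqn:goal}
\limsup_{T \to \infty} \frac{\ln r_T(\alpha, \Omega, 23\eps)}{T} \leq 0.
\end{equation}

\subsection{Choosing the scalars}

If $\dim H_\rho < \infty$, let $\tau_\rho(x)$ be the normalized trace of~$\rho(x)$. Otherwise (SF) gives $\rho(A) \subset \bC 1 + \cK$, and we let $\tau_\rho(x)$ be the scalar part of~$\rho(x)$. In both cases $\tau_\rho$ is a tracial state, so $\tau_\rho \circ \alpha = \tau_\rho$.

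\begin{proposition}\label{prop:scalars}
There is $R \geq 1$ such that for every $\rho \in \Pi$ there are a contraction $V_\rho: \bC^R \to H_\rho$ and matrices $m_{\rho,x} \in M_R$ with
\begin{equation}\label{eqn:local}
\|m_{\rho, x}\| \leq 3 \quad \text{and} \quad \|\rho(x) - \tau_\rho(x)1 - V_\rho m_{\rho,x} V_\rho^*\| \leq \eps \qquad (x \in \Omega).
\end{equation}
\end{proposition}

\noindent
\textbf{Proof:} Let $x \in \Omega$. By (SF) we have $\|\rho(x) - \lambda 1 - y\| \leq \eps/3$ with $\rank y \leq R_0$, where $R_0 \geq 1$ does not depend on~$\rho$.

Suppose that $\dim H_\rho \geq 9R_0/\eps$. Then $y$ has a nonzero kernel, so $|\lambda| \leq 1 + \eps/3$ and $\|y\| \leq 3$. Taking the normalized trace, or the scalar part, gives $|\tau_\rho(x) - \lambda| \leq 2\eps/3$. Hence $\|\rho(x) - \tau_\rho(x)1 - y\| \leq \eps$. If instead $\dim H_\rho < 9R_0/\eps$, we use $y = \rho(x) - \tau_\rho(x) 1$.

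In either case $\rho(x) - \tau_\rho(x)1$ is within $\eps$ of an operator $y_x$ of norm at most~$3$ and rank at most $9R_0/\eps$. The ranges of all $y_x$ and $y_x^*$ span a subspace whose dimension has a bound $R$ independent of~$\rho$. Let $V_\rho$ be a partial isometry from $\bC^R$ onto this subspace, and let $m_{\rho,x} = V_\rho^* y_x V_\rho$. $\Box$

\subsection{Choosing the maps $\varphi_\rho, \psi_\rho$}

Given $T$, let $Q = \lceil 2\pi T/\eps \rceil$ and $\zeta = e^{2\pi i/Q}$. For the moment fix $\rho \in \Pi$ and write $V = V_\rho$. For $0 \leq q < Q$, let $P_q$ be the spectral projection of $\rho(u)$ for the arc $\{e^{2\pi i s/Q}: q \leq s < q+1\}$. The unitary $w = \sum_q \zeta^q P_q$ satisfies $\|\rho(u)^t - w^t\| \leq \eps$ for $0 \leq t < T$. By~\eqref{eqn:local},
\begin{equation}\label{eqn:discrete}
\|\rho(\alpha^t(x)) - \tau_\rho(x) 1 - w^t V m_{\rho,x} V^* w^{-t}\| \leq 7\eps \qquad (x \in \Omega,\ 0 \leq t < T).
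\end{equation}

Let $P_q V = J_q \beta_{\rho,q}$ be the polar decomposition, so that $\beta_{\rho,q} = (V^* P_q V)^{1/2} \in M_R$. We define:
\begin{itemize}
\item $\beta_\rho: \bC^R \to (\bC^R)^Q$ by $\beta_\rho \xi = (\beta_{\rho,q} \xi)_q$.
\item $J: (\bC^R)^Q \to H_\rho$ by $J\big((\xi_q)_q\big) = \sum_q J_q \xi_q$.
\item $\Delta$ as the unitary on $(\bC^R)^Q$ that multiplies the $q$-th coordinate by $\zeta^q$.
\end{itemize}
Since $\beta_\rho^* \beta_\rho = V^*V$, we have $\|\beta_\rho\| \leq 1$ and $\|\beta_\rho\|_2 \leq \sqrt{R}$. The range of $J_q$ lies in that of~$P_q$. Hence $J$ is a contraction with $J\Delta = wJ$, $J\beta_\rho = V$, and $J^*V = \beta_\rho$. It follows that
\begin{equation}\label{eqn:intertwine}
J \Delta^t \beta_\rho = w^t V, \qquad J^* w^t V = \Delta^t \beta_\rho.
\end{equation}

Let $B_0 = M_{RQ} \oplus \bC$. Define ucp maps $\varphi_\rho: A \to B_0$ and $\psi_\rho: B_0 \to \cB(H_\rho)$, and elements $z_\rho(x,t) \in B_0$, by
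\begin{equation*}
\begin{split}
\varphi_\rho(x) &= \big(J^* \rho(x) J + \tau_\rho(x)(1 - J^*J), \ \tau_\rho(x)\big),\\
\psi_\rho(y, \lambda) &= J y J^* + \lambda (1 - JJ^*),\\
z_\rho(x,t) &= \big(\tau_\rho(x) 1 + \Delta^t \beta_\rho m_{\rho,x} \beta_\rho^* \Delta^{-t}, \ \tau_\rho(x)\big).
\end{split}
\end{equation*}
By~\eqref{eqn:discrete}, \eqref{eqn:intertwine}, and the invariance of $\tau_\rho$, for $x \in \Omega$ and $0 \leq t < T$ we have
\begin{equation}\label{eqn:models}
\|\varphi_\rho(\alpha^t(x)) - z_\rho(x,t)\| \leq 7\eps, \qquad \|\psi_\rho(z_\rho(x,t)) - \rho(\alpha^t(x))\| \leq 7\eps.
\end{equation}

Neither $B_0$ nor $\Delta$ depends on $\rho$. Call $\rho, \rho' \in \Pi$ \emph{close} if:
\begin{itemize}
\item[(Cl1)] $|\tau_\rho(x) - \tau_{\rho'}(x)| \leq \eps$ and $\|m_{\rho,x} - m_{\rho',x}\| \leq \eps$ for all $x \in \Omega$.
\item[(Cl2)] $\|\beta_\rho - \beta_{\rho'}\|_2 \leq \eps$.
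\end{itemize}
For close $\rho, \rho'$ we have $\|z_\rho(x,t) - z_{\rho'}(x,t)\| \leq 8\eps$. Then~\eqref{eqn:models} gives
\begin{equation}\label{eqn:cross}
\|\psi_\rho \varphi_{\rho'}(\alpha^t(x)) - \rho(\alpha^t(x))\| \leq 22\eps \qquad (x \in \Omega,\ 0 \leq t < T).
\end{equation}

\subsection{Counting the models}

\begin{lemma}\label{lem:count}
The set $\Pi$ can be partitioned into $M(T)$ classes of pairwise close representations, where $T^{-1} \ln M(T) \to 0$.
\end{lemma}

\noindent
\textbf{Proof:} Let $M(T)$ be the least number of classes in such a partition, and fix $0 < \eta < 1/2$. Apply (SF) to $u$ and $\eta/4$. We get $R_1$ and, for each $\rho$, a scalar $\lambda$ and an operator $y$ of rank at most $R_1$ with $\|\rho(u) - \lambda 1 - y\| \leq \eta/4$.

The operator $y$ is injective on the spectral subspace of $\rho(u)$ for $\{z: |z - \lambda| > \eta/4\}$. So this subspace has dimension at most~$R_1$. The remaining points of the unit circle lie in an arc of length at most $\pi\eta/2$, which meets at most $\eta Q/4 + 2$ of our $Q$ arcs. Thus at most $\eta Q/4 + 2 + R_1$ of the projections $P_q$ are nonzero. For large~$T$, it follows that every $\beta_\rho$ has at most $\lfloor \eta Q \rfloor$ nonzero entries~$\beta_{\rho,q}$.

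There are at most $e^{Q \kappa(\eta)}$ sets of $\lfloor \eta Q \rfloor$ indices, where $\kappa(\eta) = -\eta \ln \eta - (1-\eta)\ln(1-\eta)$. The $\beta_\rho$ supported in one such set lie in a Euclidean ball of radius $\sqrt{R}$ and real dimension at most $2R^2 \eta Q$. This ball is covered by at most $(1 + 4\sqrt{R}/\eps)^{2R^2\eta Q}$ sets of diameter at most~$\eps$. This takes care of (Cl2). The data in (Cl1) range over a bounded subset of a finite-dimensional space that does not depend on~$T$, so they contribute only a constant factor. Therefore
\begin{equation*}
\limsup_{T \to \infty} \frac{\ln M(T)}{T} \leq \frac{2\pi}{\eps} \Big( \kappa(\eta) + 2R^2 \eta \ln\big(1 + 4\sqrt{R}/\eps\big) \Big).
\end{equation*}
Since $R$ and $\eps$ do not depend on $\eta$, we may let $\eta \to 0$. $\Box$

\medskip

Choose representatives $\rho_1, \dots, \rho_{M(T)}$ of the classes, and let $l(\rho)$ be the index of the class of~$\rho$. Let $B$ be the direct sum of $M(T)$ copies of~$B_0$. Define ucp maps $\varphi: A \to B$ and $\psi: B \to \cB\big(\bigoplus_{\rho \in \Pi} H_\rho\big)$ by
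\begin{equation*}
\varphi(x) = (\varphi_{\rho_l}(x))_l, \qquad \psi\big((z_l)_l\big) = \bigoplus_{\rho \in \Pi} \psi_\rho(z_{l(\rho)}).
\end{equation*}
By~\eqref{eqn:cross} and Lemma~\ref{lem:basic}(i),
\begin{equation*}
r_T(\alpha, \Omega, 23\eps) \leq \rank B = M(T)(RQ+1).
\end{equation*}
Since $Q$ grows linearly in $T$, Lemma~\ref{lem:count} now gives~\eqref{eqn:goal}. $\Box$

\section*{Appendix: Index of named properties and notation}

\begin{center}
\begin{tabular}{|l|l|}
\hline
$\rcp$, $r_T$, $\hT$, $\hT^-$, $E$ & Subsection~\ref{subsec:term}\\ \hline
(SF) & Subsection~\ref{subsec:related}\\ \hline
$d$, $\gamma$, $\delta^*$, $G_k$, (G1), (G2), (Ex) & Section~\ref{sec:warm}\\ \hline
$k(n)$, (Pk1), (Pk2) & Section~\ref{sec:param}\\ \hline
$S^\theta$, $H_n$, $p_n$, $u_n$ & Section~\ref{sec:construct}\\ \hline
$\her(b)$, (KT), large pair & Section~\ref{sec:fast}\\ \hline
$\tau_\rho$, $\beta_\rho$, (Cl1), (Cl2) & Section~\ref{sec:char}\\ \hline
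\end{tabular}
\end{center}

\end{document}
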